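\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notations}
\numberwithin{equation}{section}

\newcommand{\T}{\mathrm{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Hausdorff dimension of divergent diagonal geodesics on products of hyperbolic manifolds of arbitrary volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the product of the geodesic flows, run at arbitrary speeds, on non-elementary hyperbolic manifolds $V_1,\dots,V_k$ of dimensions $n_i$ and critical exponents $\delta_i$. Let $\mathcal D_k$ be the set of points whose trajectory diverges while none of its components does. If the $V_i$ are geometrically finite and at least two have cusps, we prove that
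$$\dim_H\mathcal D_k=\sum_i(n_i+\delta_i)-\min_i\Big(\delta_i-\frac{r_i}{2}\Big),$$
where the minimum is over the cusped factors and $r_i$ is the largest rank of a cusp. This extends a theorem of Lei Yang and solves a problem posed by him. Without any finiteness assumption, the same formula, with the entropy at infinity in place of $r_i/2$, gives the dimension of the trajectories diverging at a sublinear rate. It also gives $\dim_H\mathcal D_k$ if at most one limit set has upper box dimension larger than its critical exponent. For the remaining cases we prove an upper and a lower bound, and show that both are attained.
\end{abstract}

\maketitle

\section{Introduction}

A trajectory of a product of geodesic flows can diverge although none of its components does: it is enough that the components take turns in being far away. Cheung \cite{Cheung} measured this phenomenon on products of $k\ge2$ copies of the modular surface, where the divergent trajectories have Hausdorff codimension $\frac12$. L.~Yang \cite{LYang} proved that the codimension is $\frac{n-1}{2}$ for any product of $k\geq 2$ non-compact hyperbolic manifolds of finite volume and of the same dimension $n$.

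In infinite volume a single geodesic may diverge for a trivial reason, for instance by entering a funnel. Yang therefore excluded divergent components, and left the following problem open.

\begin{problem}[{\cite[Section 1]{LYang}}]\label{problem}
For a product of geometrically finite hyperbolic manifolds, find the Hausdorff dimension of the set of points with a divergent trajectory and no divergent component.
\end{problem}

We will solve this problem, and we will also remove the assumption of geometric finiteness. For $1\le i\le k$ let $V_i=\Gamma_i\backslash\HH^{n_i}$ be a complete hyperbolic manifold whose limit set $\Lambda_i$ is infinite, and let $\delta_i$ be its critical exponent. Fix speeds $a_1,\dots,a_k>0$ and consider the flow
$$g_t(v_1,\dots,v_k):=(g_{a_1t}v_1,\dots,g_{a_kt}v_k)\quad\text{on}\quad \mathcal M_k:=\T^1(V_1)\times\cdots\times\T^1(V_k).$$
Define
$$\mathcal D_k:=\{v\in\mathcal M_k: g_tv\text{ diverges as }t\to+\infty,\text{ and no }g_tv_i\text{ does}\}.$$
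Let $I$ be the set of indices $i$ for which $V_i$ is not convex cocompact. On a convex cocompact manifold every non-divergent geodesic ray is bounded, so $\mathcal D_k$ is empty if $\#I\le1$. \emph{Throughout the article we assume that $\#I\ge2$.}

\begin{theorem}\label{thm_gf}
Suppose that $V_1,\dots,V_k$ are geometrically finite, and for $i\in I$ let $r_i$ be the largest rank of a cusp of $V_i$. Then, for all speeds,
$$\dim_H\mathcal D_k=\sum_{i=1}^k(n_i+\delta_i)-\min_{i\in I}\Big(\delta_i-\frac{r_i}{2}\Big).$$
\end{theorem}

For non-compact manifolds of finite volume we have $\delta_i=r_i=n_i-1$, and the points with a divergent component have codimension $\min_i(n_i-1)$. So the set of all divergent points has codimension $\min_i\frac{n_i-1}{2}$. Yang's theorem is the case of equal dimensions and equal speeds.

For general manifolds we need two more invariants. Let $\delta_i^\infty$ be the entropy at infinity of $V_i$ in the sense of Schapira and Tapie \cite{ST} (see Definition \ref{def_infinity}), and let $\beta_i\ge\delta_i$ be the upper box dimension of $\Lambda_i$. Put
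$$\kappa:=\min_{i\in I}(\delta_i-\delta_i^\infty),\qquad \omega_i:=\beta_i-\delta_i .$$
The number $\omega_i$ is the dimension gap studied in \cite{FM}. Besides $\mathcal D_k$, we consider a second way of discarding the trivial divergent trajectories:
$$\mathcal S_k:=\{v\in\mathcal M_k: g_tv\text{ diverges and }d(v,g_tv)=o(t)\text{ as }t\to+\infty\}.$$

\begin{theorem}\label{thm_general}
For arbitrary $V_1,\dots,V_k$ as above and for all speeds,
$$\dim_H\mathcal S_k=\dim_H(\mathcal S_k\cap\mathcal D_k)=\sum_{i=1}^k(n_i+\delta_i)-\kappa,$$
and
\begin{equation}\label{two_bounds}
0\ \le\ \dim_H\mathcal D_k-\dim_H\mathcal S_k\ \le\ \sum_{i=1}^k\omega_i-\max_{1\le i\le k}\omega_i .
\end{equation}
In particular $\dim_H\mathcal D_k=\sum_i(n_i+\delta_i)-\kappa$ if at most one $\omega_i$ is positive.
\end{theorem}

The gap vanishes for geometrically finite manifolds. It also vanishes for every hyperbolic $3$-manifold with finitely generated fundamental group, because such a manifold is either geometrically finite or has $\delta=2$ \cite{Agol,CG,Canary}. So $\dim_H\mathcal D_k$ is determined for any product of such manifolds with one further, completely arbitrary, factor.

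One would like the last formula of Theorem \ref{thm_general} to hold for all manifolds. This is false. In fact no formula in terms of $n_i,\delta_i,\delta_i^\infty,\beta_i$ holds in general, and neither inequality in \eqref{two_bounds} can be made strict.

\begin{theorem}\label{thm_sharp}
\begin{enumerate}
\item If each $V_i$ is a regular cover, possibly trivial, of a geometrically finite manifold, then the second inequality in \eqref{two_bounds} is an equality.
\item There are hyperbolic surfaces $V$ and $V'$ with the same invariants $\delta=\delta^\infty<\beta=1$ such that, for all speeds, $\dim_H\mathcal D_2=5+\delta$ on $V\times V$ and $\dim_H\mathcal D_2=4+2\delta$ on $V'\times V'$.
\end{enumerate}
\end{theorem}

Two lines of earlier work are close to ours. An, Guan, Marnat and Shi \cite{AGMS} computed the dimension of divergent trajectories on products of the spaces $\mathrm{SL}(d,\R)/\mathrm{SL}(d,\Z)$, for flows with one expansion rate in each factor, and found that it does not depend on the speeds. See \cite{GW} for actions of cones. These results concern finite volume. For a single negatively curved manifold, Riquelme and Velozo \cite{RV} proved that the recurrent directions which diverge on average have dimension $\delta^\infty$. This refines the theorem of Bishop and Jones \cite{BJ} that the recurrent directions have dimension $\delta$. The distinction between linear and slower escape goes back to Bishop \cite{Bishop}.

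The idea of the proof is as follows. For the lower bound we keep the division of labor used in \cite{Cheung,LYang}. A factor which realizes $\kappa$ makes one long excursion after another, and contributes $\delta_i^\infty$. Each time it comes back, another factor is sent far away for a much shorter time, at no cost in dimension. For the upper bound we show that each unit of time spent far away in $V_i$ costs $\delta_i-\delta_i^\infty$, and we look for scales at which these times add up to almost the whole time.

Two difficulties are new. First, the returns in the different factors have to be synchronized. In \cite{LYang} this rests on a count of cusp points obtained from the mixing of a finite measure. Here there may be neither cusps nor such a measure, and we concatenate group elements along a timetable fixed in advance. Secondly, an excursion pays its cost only when it is finished. While it is in progress, the number of rays may grow at the rate $\beta_i$. We therefore need scales that are almost filled by \emph{finished} excursions, although the factors run at different speeds. They are found in Lemma \ref{lem_scales}, which replaces \cite[Section 3.2]{AGMS}. Theorem \ref{thm_sharp} shows that this second difficulty really affects the answer.

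The sections are arranged as follows:
\begin{itemize}
\item Section 2 collects known facts and reduces Theorems \ref{thm_gf} and \ref{thm_general} to a statement on the ideal boundary, which we prove for $\mathrm{CAT}(-1)$ spaces.
\item Section 3 constructs geodesic rays with prescribed excursions at prescribed times.
\item Section 4 counts orbit points according to the time spent far away.
\item Section 5 proves the lower bound and then the upper bound.
\item Section 6 proves Theorem \ref{thm_sharp}.
\end{itemize}

\begin{notation}
Both $A\ll B$ and $A=O(B)$ mean $A\le CB$, where $C$ may depend on the groups, the speeds and the parameters fixed at that point of the argument. We write $A\asymp B$ if $A\ll B\ll A$. Balls are closed, and products carry the maximum metric.
\end{notation}

\section{Preliminaries on hyperbolic spaces and basic reduction}

Let $X$ be a proper $\mathrm{CAT}(-1)$ space with a base point $o$. The Gromov product
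$$(x|y)_w=\tfrac12\big(d(w,x)+d(w,y)-d(x,y)\big)$$
extends continuously to $x,y\in X\cup\partial X$, and $d_o(\xi,\eta)=e^{-(\xi|\eta)_o}$ is a metric on $\partial X$ \cite{Bourdon}. For $X=\HH^n$ it is half the chordal metric of the sphere. For $z\in X\cup\partial X$, let $\G_z(t)$ be the point of the geodesic $[o,z]$ at distance $t$ from $o$.

The distance between two geodesics is a convex function of time. Moreover, there is a constant $\Delta\ge1$ with the following properties (see \cite[Chapter III.H]{BH}):
\begin{enumerate}
\item[(H1)] $(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\Delta$.
\item[(H2)] $d(w,[x,y])\le(x|y)_w+\Delta$.
\item[(H3)] $d(\G_y(t),\G_z(t))\le\Delta$ for $0\le t\le(y|z)_o$.
\item[(H4)] If $d(x,x')\le R$ and $d(y,y')\le R$, then every point of $[x,y]$ at distance at least $R+\Delta$ from $x$ and from $y$ is within $\Delta$ of $[x',y']$.
\end{enumerate}
Suppose that $\xi,\eta\in\partial X$, and that $\G_\xi(t)$ and $\G_\eta(t)$ are both within $\rho$ of a point $x$. Then for $T\ge t$ the points $\G_\xi(T)$ and $\G_\eta(T)$ are within $T-t+\rho$ of $x$. Letting $T\to\infty$ gives
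\begin{equation}\label{shadow}
(\xi|\eta)_o\ge(\xi|\eta)_x+t-\rho\ge t-\rho .
\end{equation}

Let $\Gamma$ be a non-elementary discrete group of isometries of $X$ with limit set $\Lambda$. We assume that the upper box dimension $\beta$ of $\Lambda$ is finite, which is automatic in pinched negative curvature. Write $|\gamma|=d(o,\gamma o)$. For $A\subset\Gamma$ put
$$\delta(A):=\inf\Big\{s\ge0:\sum_{\gamma\in A}e^{-s|\gamma|}<\infty\Big\},\qquad \delta:=\delta(\Gamma).$$

\begin{definition}\label{def_infinity}
For $R>0$, let $\Gamma(R)$ be the set of $\gamma\in\Gamma$ for which there is a non-degenerate geodesic segment from $B(o,R)$ to $B(\gamma o,R)$ whose interior points are all at distance more than $R$ from $\Gamma o$. The \emph{entropy at infinity} is $\delta^\infty:=\inf_{R>0}\delta(\Gamma(R))$.
\end{definition}

This is the definition of \cite{ST}, in the form given in \cite[Section 1.3]{CDST}, with balls as the exhausting compact sets. We will use the following known results.

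\begin{theorem}\label{known}
\begin{enumerate}
\item \textup{(\cite{Roblin})} $\log\#\{\gamma\in\Gamma:|\gamma|\le\ell\}=\delta\ell+o(\ell)$ as $\ell\to\infty$.
\item \textup{(\cite{BJ,Paulin})} $\delta\le\dim_H\Lambda\le\beta$.
\item Let $X=\HH^n$ and let $\Gamma$ be geometrically finite. Then $\beta=\delta$ \textup{(\cite{SU})}. If there are cusps, then $\delta^\infty$ is the largest exponent of a parabolic subgroup \textup{(\cite[Proposition 7.16]{ST})}, that is, half the largest rank of a cusp.
\end{enumerate}
\end{theorem}

By part (3), Theorem \ref{thm_gf} is a special case of Theorem \ref{thm_general}.

\begin{definition}
The \emph{depth function} of $z\in X\cup\partial X$ is $W(z,t):=d(\G_z(t),\Gamma o)$.
\end{definition}

The depth is $1$-Lipschitz in $t$. The group $\Gamma$ is convex cocompact if and only if $W(\gamma o,t)$ is bounded independently of $\gamma$ and $t$. In that case $W(\xi,t)$ is also uniformly bounded for $\xi\in\Lambda$. If $\gamma o$ is an orbit point nearest to $\G_\xi(t)$, then
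\begin{equation}\label{nearest}
|\gamma|\le t+W(\xi,t),\qquad(\gamma o|\xi)_o\ge t-W(\xi,t).
\end{equation}
In particular $\xi\in\Lambda$ whenever $\liminf_{t\to\infty}W(\xi,t)/t=0$.

Now take $k$ such pairs $(X_i,\Gamma_i)$, with depth functions $W_i$. Define $I$ and $\kappa$ as in the introduction, and assume $\#I\ge2$. For $\bxi=(\xi_1,\dots,\xi_k)\in\prod_i\partial X_i$ put $W(\bxi,t):=\max_iW_i(\xi_i,a_it)$, and let
\begin{align*}
\mathfrak B_k&:=\{\bxi: W(\bxi,t)\to\infty,\text{ and }\liminf_{t\to\infty}W_i(\xi_i,t)<\infty\text{ for every }i\},\\
\mathfrak S_k&:=\{\bxi: W(\bxi,t)\to\infty,\text{ and }W(\bxi,t)=o(t)\}.
\end{align*}

Suppose that $X_i=\HH^{n_i}$. The base point and the forward endpoint identify $\T^1(X_i)$ smoothly with $X_i\times\partial X_i$. If a lift of $v_i$ has endpoint $\xi_i$, then $d(v_i,g_tv_i)-W_i(\xi_i,t)$ is bounded for $t\ge0$, since asymptotic rays stay a bounded distance apart. So the preimages of $\mathcal D_k$ and $\mathcal S_k$ are $\prod_iX_i\times\mathfrak B_k$ and $\prod_iX_i\times\mathfrak S_k$. Therefore
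\begin{equation}\label{reduction}
\dim_H\mathcal D_k=\sum_in_i+\dim_H\mathfrak B_k,
\end{equation}
and the same holds for $\mathcal S_k$ and for $\mathcal S_k\cap\mathcal D_k$. Theorem \ref{thm_general} is thus reduced to the following statement, which we prove for all $(X_i,\Gamma_i)$ as above.

\begin{proposition}\label{main_prop}
$$\dim_H\mathfrak S_k=\dim_H(\mathfrak S_k\cap\mathfrak B_k)=\sum_i\delta_i-\kappa,\qquad
\dim_H\mathfrak B_k\le\min_{j}\Big(\delta_j+\sum_{i\ne j}\beta_i\Big)-\kappa .$$
\end{proposition}

\section{Geodesic rays with prescribed excursions}

In this section and the next we work with a single pair $(X,\Gamma)$. We first produce many excursions of nearly the same length.

\begin{lemma}\label{lem_excursions}
Suppose that $\Gamma$ is not convex cocompact, and let $R\ge1$. There are arbitrarily large $L$ such that
$$\#\{\gamma\in\Gamma(R):L-1<|\gamma|\le L\}\ge e^{(\delta^\infty-1/R)L}.$$
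Every $\gamma\in\Gamma(R)$ satisfies $W(\gamma o,u)\ge R-\Delta$ for $R+\Delta\le u\le|\gamma|-R-\Delta$.
\end{lemma}

\begin{proof}
For any $D>0$, some segment $[o,\gamma o]$ has a point of depth greater than $R+D$. The maximal interval around this point on which the depth exceeds $R$ has length at least $2D$. Choose $\gamma'o$ and $\gamma''o$ within $R$ of its two ends. Then $\gamma'^{-1}\gamma''\in\Gamma(R)$ and $|\gamma'^{-1}\gamma''|\ge2D-2R$. So $\Gamma(R)$ is infinite, which proves the first claim if $\delta^\infty\le1/R$. If $\delta^\infty>1/R$ and the claim failed, we would have $\delta(\Gamma(R))\le\delta^\infty-1/R$, contrary to the definition of $\delta^\infty$. The second claim follows from (H4).
\end{proof}

The next lemma is the usual local-to-global principle, in the form used by Gou\"ezel \cite{Gouezel}.

\begin{lemma}\label{lem_chain}
Let $x_0,x_1,\dots$ be a finite or infinite sequence in $X$ such that $(x_{j-1}|x_{j+1})_{x_j}\le C$ and $d(x_j,x_{j+1})>2C+3\Delta$ for all $j$. Then $(x_i|x_l)_{x_j}\le C+2\Delta$ whenever $i\le j\le l$.
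\end{lemma}

\begin{proof}
We may assume $i<j<l$. We first show by induction on $j$ that $(x_i|x_{j+1})_{x_j}\le C+\Delta$. This is clear for $j=i+1$. For larger $j$ the inductive hypothesis gives
$$(x_i|x_{j-1})_{x_j}=d(x_{j-1},x_j)-(x_i|x_j)_{x_{j-1}}>C+2\Delta .$$
As $(x_{j-1}|x_{j+1})_{x_j}\le C$, (H1) forces $(x_i|x_{j+1})_{x_j}\le C+\Delta$. The same argument for the reversed sequence gives $(x_l|x_{j+1})_{x_j}>C+2\Delta$. One more application of (H1) proves the lemma.
\end{proof}

We now join given group elements by connecting pieces. Choosing a connector among three independent loxodromic directions is the device of the extension lemma of W.~Yang \cite{WYang}. We also adjust the lengths of the connectors, so that errors in time do not accumulate.

\begin{proposition}\label{prop_glue}
For every sufficiently large constant $C_0$, depending only on $\Gamma$ and $o$, the following holds. Let $G\supset\Gamma$ be a discrete group of isometries of $X$, and put
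$$G[\ell]:=\{b\in G:C_0\le|b|\le\ell-C_0\}.$$
Let $0=t_0<t_1<\cdots$, let $\ell_n=t_n-t_{n-1}$, and let $b_n\in G[\ell_n]$ for $n\ge1$. Then there are $f_n\in\Gamma$ and $\xi\in\partial X$ such that, with $\gamma_n:=f_1b_1\cdots f_nb_n$:
\begin{enumerate}
\item $f_n$ is determined by $b_1,\dots,b_n$, and lies in a set of $O(\ell_n)$ elements which depends only on $\ell_n$. Moreover $\big||\gamma_n|-t_n\big|\le C_0$.
\item $d\big(\G_\xi(t_n-|b_n|+u),\ \gamma_{n-1}f_n\G_{b_no}(u)\big)\le C_0$ for $0\le u\le|b_n|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take loxodromic elements $w_1,w_2,w_3\in\Gamma$ with pairwise disjoint sets of fixed points. There is $C_1$ such that $|w_\alpha|\le C_1$ and $(w_\alpha^po|w_{\alpha'}^qo)_o\le C_1-\Delta$ for all $\alpha\ne\alpha'$ and $p,q\in\Z$. Put $C_2=C_1+2\Delta$, and let $C_0\ge8C_2$.

Set $\gamma_0=b_0=\mathrm{id}$, and suppose that $f_1,\dots,f_{n-1}$ have been chosen with $\big||\gamma_{n-1}|-t_{n-1}\big|\le4C_2$. Then $\ell:=t_n-|\gamma_{n-1}|-|b_n|$ satisfies $4C_2\le\ell\le\ell_n-4C_2$. For each $\alpha$, let $y_\alpha$ be the first positive power of $w_\alpha$ with $|y_\alpha|\ge\ell$, so that $|y_\alpha|\le\ell+C_1$. By (H1), at most one $\alpha$ has $(b_{n-1}^{-1}o|y_\alpha o)_o>C_1$, and at most one has $(y_\alpha^{-1}o|b_no)_o>C_1$. Let $f_n=y_\alpha$ for the first remaining index $\alpha$. Thus $f_n$ is a power of some $w_\alpha$ with $|f_n|\le\ell_n$, and there are $O(\ell_n)$ such elements.

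The sequence
$$o,\ f_1o,\ \gamma_1o,\ \gamma_1f_2o,\ \dots,\ \gamma_{n-1}f_no,\ \gamma_no$$
satisfies the hypotheses of Lemma \ref{lem_chain} with $C=C_1$. Hence
\begin{equation}\label{lengths}
-2C_2\le|\gamma_{n-1}f_n|-(t_n-|b_n|)\le C_1,\qquad -4C_2\le|\gamma_n|-t_n\le C_1 .
\end{equation}
This completes the induction and proves (1).

Let $(x_j)$ be the infinite sequence so obtained. For $l\geq j$, Lemma \ref{lem_chain} gives $(x_j|x_l)_o\ge d(o,x_j)-C_2$, and this tends to infinity with $j$. So $(x_j)$ converges to some $\xi\in\partial X$, and $(o|\xi)_{x_j}\le C_2$. By (H2), $x_j$ is within $2(C_2+\Delta)\le3C_2$ of $\G_\xi(d(o,x_j))$. Together with \eqref{lengths}, this proves (2) for $u=0$ and for $u=|b_n|$. Convexity gives the other values of $u$.
\end{proof}

We call the $t_n$ the \emph{break times} and the $b_n$ the \emph{blocks}. When $G=\Gamma$, part (2) shows that
\begin{equation}\label{depth_control}
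W(\xi,t_n)\le C_0,\qquad W(\xi,t_n-|b_n|+u)\ge W(b_no,u)-C_0\quad(0\le u\le|b_n|).
\end{equation}

\begin{corollary}\label{cor_measure}
Suppose in addition that $\ell_n\to\infty$ and that the blocks are random. Assume that, given $b_1,\dots,b_{n-1}$, the block $b_n$ is uniformly distributed on a subset of $G[\ell_n]$ with at least $e^{q_n}$ elements, where $q_n$ is not random. Then the law $\mu$ of $\xi$ satisfies
$$\mu\big(B(\eta,e^{-s})\big)\le\exp\Big(-\sum_{t_n\le s}q_n+o(s)\Big)\quad\text{as }s\to\infty,$$
uniformly in $\eta\in\partial X$.
\end{corollary}

\begin{proof}
Suppose that $\xi\in B(\eta,e^{-s})$ and $t_n\le s$. By (H3) and part (2) of the proposition, $\gamma_no$ is within $C_0+\Delta$ of $\G_\eta(t_n)$. As $G$ is discrete, this leaves a bounded number of possibilities for $\gamma_n$. So, given the earlier blocks, $b_n=f_n^{-1}\gamma_{n-1}^{-1}\gamma_n$ must lie in a set of $O(\ell_n)$ elements. This has conditional probability $O(\ell_ne^{-q_n})$. Multiply these bounds, and note that $\sum_{t_n\le s}\log O(\ell_n)=o(s)$ because $\ell_n\to\infty$.
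\end{proof}

We say that a block is \emph{free in $G$} if it is uniformly distributed on all of $G[\ell_n]$. By Theorem \ref{known}(1), for such blocks we can take $q_n=\delta(G)\ell_n+o(\ell_n)$.

\section{Counting orbit points with long excursions}

Put $c=\delta-\delta^\infty\ge0$. Let $m_R(z,t)$ be the Lebesgue measure of $\{u\in[0,t]:W(z,u)>R\}$, and write $m_R(\gamma)=m_R(\gamma o,|\gamma|)$. The following estimate is a Poincar\'e series version of the excursion counts in \cite[Theorem 5.1]{GST} and \cite{RV}. We give a direct proof.

\begin{theorem}\label{thm_count}
For every $\eps>0$ and all sufficiently large $R$,
$$\sum_{\gamma\in\Gamma}\exp\big(-(\delta+\eps)|\gamma|+c\,m_R(\gamma)\big)<\infty .$$
\end{theorem}

\begin{proof}
Choose $R_0$ with $\delta(\Gamma(R_0))<\delta^\infty+\eps/2$. Then both sums
$$P=\sum_{b\in\Gamma}e^{-(\delta+\eps)|b|},\qquad Q=\sum_{h\in\Gamma(R_0)}e^{-(\delta^\infty+\eps/2)|h|}$$
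are finite. Let $R=R_0+D$ with $D>0$. Given $\gamma$, consider those maximal intervals of $\{u:W(\gamma o,u)>R_0\}$ on which the depth exceeds $R$ somewhere. Let $p$ be their number and $L$ their total length. Then $L\ge m_R(\gamma)$ and $L\ge2pD$.

For each end of each interval, choose an orbit point within $R_0$ of the corresponding point of $[o,\gamma o]$. This gives a factorization $\gamma=b_0h_1b_1\cdots h_pb_p$ with $h_j\in\Gamma(R_0)$ and
$$\sum_j|h_j|\le L+2pR_0,\qquad\sum_j|b_j|\le|\gamma|-L+2pR_0 .$$
Therefore
\begin{align*}
(\delta+\eps)|\gamma|-c\,m_R(\gamma)&\ge(\delta+\eps)(|\gamma|-L)+(\delta^\infty+\eps/2)L+\eps L/2\\
&\ge(\delta+\eps)\sum_j|b_j|+(\delta^\infty+\eps/2)\sum_j|h_j|+p\big(\eps D-4R_0(\delta+\eps)\big).
\end{align*}
Since the factors determine $\gamma$, our series is at most $P\sum_{p\ge0}\big(PQe^{4R_0(\delta+\eps)-\eps D}\big)^p$. This converges when $D$ is large.
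\end{proof}

\begin{corollary}\label{cor_cover}
Let $0<\eps<1$ and let $R$ be sufficiently large. For all $0\le t\le s$ and $m\ge0$, the set
$$E(s,t,m):=\{\xi\in\Lambda:W(\xi,t)\le\eps s,\ m_R(\xi,t)\ge m\}$$
can be covered by
$$O\Big(\exp\big(\delta t+\beta(s-t)-cm+(2\delta+2)\eps s\big)\Big)$$
sets of diameter at most $e^{-(1-\eps)s}$. The implied constant does not depend on $s$, $t$ or $m$.
\end{corollary}

\begin{proof}
To each $\xi\in E(s,t,m)$ attach an element $\gamma$ such that $\gamma o$ is an orbit point nearest to $\G_\xi(t)$. By \eqref{nearest} and (H3), we have $|\gamma|\le t+\eps s$ and $m_{R-\Delta}(\gamma)\ge m-\eps s$. By Theorem \ref{thm_count}, the number of such $\gamma$ is
$$O\big(\exp((\delta+\eps)(t+\eps s)-c(m-\eps s))\big).$$
Cover $\Lambda$ by $O(e^{(\beta+\eps)(s-t)})$ sets $U$ of diameter at most $e^{t-s}$. Suppose that the same $\gamma$ is attached to $\xi$ and $\eta$, and that $\gamma^{-1}\xi$ and $\gamma^{-1}\eta$ lie in the same $U$. Then $(\xi|\eta)_{\gamma o}\ge s-t$, and \eqref{shadow} gives $(\xi|\eta)_o\ge(1-\eps)s$. Counting the pairs $(\gamma,U)$ proves the corollary.
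\end{proof}

\section{Hausdorff dimension of divergent trajectories}

We return to the product of $k$ spaces. We fix one constant $C_0$ for which Proposition \ref{prop_glue} holds in every factor.

\subsection{Lower bound of the Hausdorff dimension}
We prove a little more than is needed. The divergence can be made as slow as we wish, and it can be made essential in the sense of \cite{AGMS}, as far as the factors in $I$ are concerned.

\begin{theorem}\label{thm_lower}
Let $\phi:[0,\infty)\to[1,\infty)$ be non-decreasing and unbounded. Consider the points $\bxi$ such that
\begin{enumerate}
\item $W(\bxi,t)\to\infty$ and $W(\bxi,t)\ll\phi(t)$;
\item for each $j\in I$, the function $\max_{i\ne j}W_i(\xi_i,a_it)$ does not tend to infinity.
\end{enumerate}
They form a set of Hausdorff dimension at least $\sum_i\delta_i-\kappa$.
\end{theorem}

\begin{proof}
We may assume that $\phi(t)\le\sqrt{1+t}$, that $1\in I$, and that $\kappa=\delta_1-\delta_1^\infty$.

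\emph{The timetable.} For each integer $R\ge1$ and each $j\in I\setminus\{1\}$, choose $h_{j,R}\in\Gamma_j$ and $u_{j,R}\in[0,|h_{j,R}|]$ with
$$W_j(h_{j,R}\,o,u_{j,R})\ge R^2 .$$
This is possible because $\Gamma_j$ is not convex cocompact. Note that $|h_{j,R}|\ge R^2$. By Lemma \ref{lem_excursions} there is an increasing sequence $L_R\ge R\max_j|h_{j,R}|$ such that
$$A_R:=\{\gamma\in\Gamma_1(R):L_R-1<|\gamma|\le L_R\}$$
has at least $e^{(\delta_1^\infty-1/R)L_R}$ elements. Put $\tau_R=(L_R+C_0)/a_1$.

Choose integers $R_n\to\infty$, with $R_1$ large and $R_{n+1}\in\{R_n,R_n+1\}$, which grow so slowly that $\tau_{R_n}\ll\phi(n-1)$. Let $T_0=0$ and $T_n=\tau_{R_1}+\dots+\tau_{R_n}\ge n$. Finally, let $j(n)$ be a sequence in $I\setminus\{1\}$ which takes each value infinitely often.

We apply Proposition \ref{prop_glue} with $G=\Gamma_i$ in each factor, making all random choices independently. In the first factor the break times are the $a_1T_n$, and the $n$-th block is uniformly distributed on $A_{R_n}$. In a factor $i\ne1$ the break times are $0$ and, for each $n\ge1$:
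\begin{itemize}
\item the time $a_i(T_{n-1}+T_n)/2$;
\item the time $a_iT_n$, if $i\ne j(n)$;
\item the two times $a_iT_n-u-C_0$ and $a_iT_n-u+|h|$, if $i=j(n)$, where $h=h_{i,R_n}$ and $u=u_{i,R_n}$.
\end{itemize}
Between the two times in the last item we use the fixed block $h$. All other blocks are free in $\Gamma_i$. The interval carrying $h$ contains $a_iT_n$ and has length $O(\tau_{R_n}/R_n)$. So, as $R_1$ is large, it lies well between the two neighboring midpoints, and all free blocks are chosen from non-empty sets. In every factor the gaps $\ell_n$ between break times tend to infinity, and they are $O(\sqrt{t_n})$.

\emph{Every resulting point satisfies (1) and (2).} By \eqref{depth_control},
\begin{equation}\label{helper}
W_{j(n)}(\xi_{j(n)},a_{j(n)}T_n)\ge R_n^2-C_0 .
\end{equation}
Let $n\ge2$ and $t\in[T_{n-1},T_n]$. Suppose first that $a_1t$ is at distance at least $R_n+\Delta+C_0+1$ from both $a_1T_{n-1}$ and $a_1T_n$. Then Lemma \ref{lem_excursions} and \eqref{depth_control} give $W_1(\xi_1,a_1t)\ge R_n-\Delta-C_0$. Otherwise $t$ is within $O(R_n)$ of $T_{n-1}$ or of $T_n$. Since the depth is Lipschitz, \eqref{helper} then gives $W(\bxi,t)\ge(R_n-1)^2-O(R_n)$. Hence $W(\bxi,t)\to\infty$.

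Each factor $i$ has a break time in $[a_iT_{n-1},a_iT_n]$. So $W(\bxi,t)\ll\tau_{R_n}\ll\phi(t)$, and (1) holds. At the times $t=(T_{n-1}+T_n)/2$, all factors but the first have depth at most $C_0$. At the times $t=T_n$, the same is true of all factors but $j(n)$. This proves (2).

\emph{The dimension.} Let $\mu_i$ be the law of $\xi_i$. In a factor $i\ne1$, the intervals with fixed blocks occupy a part of $[0,s]$ of length $o(s)$. So Corollary \ref{cor_measure} gives, uniformly in $\eta$,
$$\mu_1(B(\eta,e^{-s}))\le e^{-\delta_1^\infty s+o(s)},\qquad\mu_i(B(\eta,e^{-s}))\le e^{-\delta_is+o(s)}\quad(i\ne1).$$
The mass distribution principle, applied to $\mu_1\times\dots\times\mu_k$, gives the lower bound $\delta_1^\infty+\sum_{i\ne1}\delta_i=\sum_i\delta_i-\kappa$.
\end{proof}

As $\#I\ge2$, condition (2) implies that no component diverges. Taking $\phi(t)=\sqrt{1+t}$, we obtain
\begin{equation}\label{lower_eq}
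\dim_H(\mathfrak S_k\cap\mathfrak B_k)\ge\sum_i\delta_i-\kappa .
\end{equation}

\subsection{Upper bound of the Hausdorff dimension}
Here we only need divergence on average. We say that $\bxi$ \emph{diverges on average} if, for every $R$, the set $\{t\geq0:W(\bxi,t)\le R\}$ has density zero. Among such points, let $\mathfrak S_k^*$ consist of those with $W(\bxi,t)=o(t)$. Let $\mathfrak B_k^*$ consist of those with $\liminf_{t\to\infty}W_i(\xi_i,t)<\infty$ for all $i$. These sets contain $\mathfrak S_k$ and $\mathfrak B_k$ respectively, and by \eqref{nearest} they lie in $\prod_i\Lambda_i$.

\begin{lemma}\label{lem_scales}
Let $0<\theta<1$ and $R>0$. Suppose that either
\begin{enumerate}
\item[(a)] $\bxi\in\mathfrak S_k^*$ and $J=\{1,\dots,k\}$, or
\item[(b)] $\bxi\in\mathfrak B_k^*$ and $J=\{j\}$ for some $1\le j\le k$.
\end{enumerate}
Then there is a sequence of scales $s\to\infty$, and for each of them there are times $t_1,\dots,t_k\in[0,s]$, such that
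$$t_i=s\ \text{ for } i\in J,\qquad W_i(\xi_i,t_i)=o(s)\ \text{ for all }i,\qquad\sum_{i\in I}m_R(\xi_i,t_i)\ge\theta s .$$
\end{lemma}

\begin{proof}
Increasing $R$ only strengthens the claim. Let $Z_i=\{u\ge0:W_i(\xi_i,u)\le R\}$. We take $R$ so large that $Z_i=[0,\infty)$ for $i\notin I$ and, in case (b), that every $Z_i$ is unbounded. Let $\chi_i$ be the indicator function of the complement of $Z_i$.

We have $\sum_{i\in I}\chi_i(a_it)\ge1$ on a set of $t$ of density one, and hence of logarithmic density one. The measure $du/u$ is invariant under dilations. So the speeds disappear, and we get
\begin{equation}\label{logdensity}
\int_1^s\sum_{i\in I}\chi_i(u)\frac{du}{u}\ge(1-o(1))\log s .
\end{equation}

In case (a), take $t_i=s$ for all $i$. If $\sum_{i\in I}m_R(\xi_i,s)<\theta s$ for all large $s$, then integration by parts bounds the left side of \eqref{logdensity} by $\theta\log s+O(1)$. This is a contradiction.

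Consider case (b). We call the components $(u,v)$ of the sets $[0,\infty)\setminus Z_i$, $i\in I$, \emph{excursions}, and we count them separately for each $i$. They are bounded. Only finitely many of them meet a given bounded interval, because balls are convex and the orbits are discrete. Put
$$t_i(s)=\max(Z_i\cap[0,s]),\qquad M(s)=\sum_{i\in I}m_R(\xi_i,t_i(s)).$$
Thus $M(s)$ is the total length of the excursions with $v\le s$. We claim that $M(s)>\theta s$ for arbitrarily large $s$.

Suppose instead that $M(s)\le\theta s$ for all $s\ge s_0$. By \eqref{logdensity} we may assume that $s_0\ge1$ and $M_0:=M(s_0)>0$. List the excursions with $v>s_0$ as $(u_n,v_n)$, $n\ge1$, with $v_n$ non-decreasing. Put $M_n=M_{n-1}+v_n-u_n$. Then
$$v_n-u_n\le M_n\le M(v_n)\le\theta v_n .$$
In particular $v_n\le u_n/(1-\theta)$. By Bernoulli's inequality,
$$\frac{M_{n-1}}{M_n}=1-\frac{v_n-u_n}{M_n}\le1-\frac1\theta\Big(1-\frac{u_n}{v_n}\Big)\le\Big(\frac{u_n}{v_n}\Big)^{1/\theta},$$
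that is, $\log(v_n/u_n)\le\theta\log(M_n/M_{n-1})$. Every excursion which meets $[s_0,s]$ is on our list and has $v_n\le s':=s/(1-\theta)$. Summing over these, we get
$$\int_{s_0}^s\sum_{i\in I}\chi_i(u)\frac{du}{u}\le\sum_{v_n\le s'}\log\frac{v_n}{u_n}\le\theta\log\frac{M(s')}{M_0}\le\theta\log s+O(1).$$
This contradicts \eqref{logdensity}, and proves the claim.

Now take a large $s$ with $M(s)>\theta s$. If $s\notin Z_j$, then $j\in I$ and $s$ lies in an excursion $(u,v)$ of the $j$-th factor. In that case $v\in Z_j$ and $M(v)\ge M(s)+v-u>\theta v$, and we replace $s$ by $v$. So we may assume that $s\in Z_j$. The times $t_i=t_i(s)$ then have the required properties.
\end{proof}

\begin{theorem}\label{thm_upper}
We have $\dim_H\mathfrak S_k^*\le\sum_i\delta_i-\kappa$ and, for every $j$,
$$\dim_H\mathfrak B_k^*\le\delta_j+\sum_{i\ne j}\beta_i-\kappa .$$
\end{theorem}

\begin{proof}
Let $F=\mathfrak S_k^*$ and $J=\{1,\dots,k\}$, or let $F=\mathfrak B_k^*$ and $J=\{j\}$. Put $D_J=\sum_{i\in J}\delta_i+\sum_{i\notin J}\beta_i$. Fix $0<\eps<1$, and take $R$ for which Corollary \ref{cor_cover} holds in every factor. For an integer $s\geq1$, let $F_s$ be the union of the products
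$$E_1(s,t_1,m_1)\times\dots\times E_k(s,t_k,m_k)$$
over all integers $t_i,m_i\in[0,s]$ such that $t_i=s$ for $i\in J$ and $\sum_{i\in I}m_i\ge(1-\eps)s$.

Apply Lemma \ref{lem_scales} with $\theta=1-\eps/2$, and round $s$, the $t_i$ and the $m_R(\xi_i,t_i)$ down to integers. The functions $W_i$ and $m_R$ are $1$-Lipschitz in time. So every point of $F$ belongs to $F_s$ for infinitely many $s$.

There are at most $(s+1)^{2k}$ products in $F_s$. For each of them,
$$\sum_i\big(\delta_it_i+\beta_i(s-t_i)\big)\le D_Js,\qquad\sum_i(\delta_i-\delta_i^\infty)m_i\ge\kappa(1-\eps)s .$$
By Corollary \ref{cor_cover}, $F_s$ is covered by $O\big((s+1)^{2k}e^{(D_J-\kappa+K\eps)s}\big)$ sets of diameter at most $e^{-(1-\eps)s}$, where $K=\kappa+\sum_i(2\delta_i+2)$. Let $\sigma>(D_J-\kappa+K\eps)/(1-\eps)$. The sum of the $\sigma$-th powers of all these diameters, over all $s$, is finite. Hence $F$ has zero $\sigma$-dimensional Hausdorff measure. Let $\eps\to0$.
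\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_gf} and \ref{thm_general}]
Proposition \ref{main_prop} follows from \eqref{lower_eq} and Theorem \ref{thm_upper}. By the reduction in Section 2 it implies Theorem \ref{thm_general}, and hence Theorem \ref{thm_gf}.
\end{proof}

\begin{remark}
By Theorem \ref{thm_upper}, both theorems remain true if the product trajectory is only required to diverge on average.
\end{remark}

\section{Sharpness of the bounds}

\subsection{Regular covers}
In a regular cover a ray can wander with the full entropy of the base, and normality allows us to bring it back. We let the factors come back one at a time. For a single cover, transient rays of full dimension were constructed by Falk and Stratmann \cite{FS}.

\begin{proof}[Proof of Theorem \ref{thm_sharp}(1)]
By Theorem \ref{thm_general} we may assume that at least two of the $\omega_i$ are positive. Let $\Gamma_i$ be normal in the geometrically finite group $G_i$. The two groups have the same limit set, so $\delta(G_i)=\beta_i$ by Theorem \ref{known}(3). We will show that
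\begin{equation}\label{cover_lower}
\dim_H\mathfrak B_k\ge\sum_i\beta_i-\max_i\omega_i .
\end{equation}
By Proposition \ref{main_prop}, this forces $\kappa=0$ and gives the required equality.

We apply Proposition \ref{prop_glue} to $\Gamma_i\subset G_i$, independently in each factor, with break times $t_n=Dn^2$. Here $D\ge2C_0$ is so large that all the sets $\Gamma_i[\ell_n]$ are non-empty. Put $N_p=2^{3^p}$ and $S_p=t_{N_p}$, and let $j(p)$ run periodically through $1,\dots,k$. In the $i$-th factor, for each $p$ with $j(p)=i$:
\begin{itemize}
\item the blocks $b_n$ with $N_{2p}<n<N_{2p+1}$ are free in $\Gamma_i$;
\item the block $b_n$ with $n=N_{2p+1}$ is $\gamma_{N_{2p}}^{-1}$.
\end{itemize}
All other blocks are free in $G_i$. The second choice is allowed, because with $N=N_{2p}$ we have $n=N^3$ and
$$C_0\le DN^2-C_0\le|\gamma_N|\le DN^2+C_0\le D(2N^3-1)-C_0=\ell_n-C_0 .$$
All the connectors lie in $\Gamma_i$, so $\gamma_{N_{2p+1}}\in\gamma_N\Gamma_i\gamma_N^{-1}=\Gamma_i$. Thus $W_i(\xi_i,S_{2p+1})\le C_0$ whenever $j(p)=i$, and no component diverges.

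Let $\lambda_i(s)$ be the measure of the part of $[0,s]$ covered by the intervals $[S_{2p},S_{2p+1}]$ with $j(p)=i$. The blocks which are not free occupy a total time $o(s)$ in $[0,s]$. By Corollary \ref{cor_measure}, the law $\mu_i$ of $\xi_i$ satisfies
\begin{equation}\label{cover_measure}
\mu_i(B(\eta,e^{-s}))\le\exp\big(-\beta_is+\omega_i\lambda_i(s)+o(s)\big).
\end{equation}
Since $\sum_i\lambda_i(s)\le s$, every set of full measure for $\mu=\mu_1\times\dots\times\mu_k$ has dimension at least $\sum_i\beta_i-\max_i\omega_i$. It remains to show that $W(\bxi,t)\to\infty$ for $\mu$-almost every $\bxi$.

Let $a=\max_ia_i$ and $0<\eps<\min_ia_i$. For a large integer $t$, let $p$ be the largest index with $S_{2p}\le at$, and choose $i\ne j(p)$ with $\omega_i>0$. Then $\lambda_i(a_it)\le S_{2p-1}=o(t)$. If $W_i(\xi_i,a_it)\le\eps t$, then $\G_{\xi_i}(a_it)$ is within $\eps t$ of $\gamma o$ for some $\gamma\in\Gamma_i$ with $|\gamma|\le(a_i+\eps)t$. By \eqref{shadow}, each such $\gamma$ accounts for a set of $\xi_i$ of diameter at most $e^{-(a_i-\eps)t}$. So \eqref{cover_measure} gives
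$$\mu\{\bxi:W(\bxi,t)\le\eps t\}\le\exp\big(\delta_i(a_i+\eps)t-\beta_i(a_i-\eps)t+o(t)\big).$$
For small $\eps$ this decays exponentially, because $\beta_i>\delta_i$. By the Borel--Cantelli lemma, almost surely $W(\bxi,t)>\eps t$ for all large integers $t$. As $W$ is Lipschitz in $t$, this proves \eqref{cover_lower}.
\end{proof}

Let $V$ be a regular cover of a closed hyperbolic surface of genus two whose deck group is free of rank two. Its limit set is the whole circle, so $\beta=1$. The deck group is not amenable, so by a theorem of Brooks \cite{Brooks} the critical exponent $\delta_0$ of $V$ lies in $(0,1)$. The proof above, applied to $V\times V$, shows that $\kappa=0$ and $\dim_H\mathfrak B_2=1+\delta_0$. Thus $V$ has $\delta=\delta^\infty=\delta_0$, and $\dim_H\mathcal D_2=5+\delta_0$ by \eqref{reduction}.

\subsection{A surface with the same invariants}
We now construct $V'$. Its limit set will be large at some scales and small at others. The use of tiny circles to control box dimensions follows an example of Fraser \cite{Fraser}.

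We work in the upper half-plane with $o=2\sqrt{-1}$. On bounded subsets of $\R$, the metric $d_o$ is comparable to the Euclidean metric. For a family $\mathcal F$ of disjoint compact intervals in $\R$, let $G(\mathcal F)$ be the group generated by the reflections in the half-circles over these intervals. Write $\delta(\mathcal F)$ for its exponent.

If $\mathcal F$ is finite, then $G(\mathcal F)$ is convex cocompact. Every $g\ne\mathrm{id}$ in it maps the complement of $\bigcup\mathcal F$ into $\bigcup\mathcal F$, has its pole $g^{-1}\infty$ in $\bigcup\mathcal F$, and satisfies
\begin{equation}\label{derivative}
|g'(y)|\asymp e^{-|g|}\,|y-g^{-1}\infty|^{-2}\qquad(y\in\R),
\end{equation}
with constants depending on $\mathcal F$. Families of at most two intervals have exponent $0$. Families of three intervals realize every exponent in $(0,1)$; see the symmetric pairs of pants in \cite{McMullen}.

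\begin{lemma}\label{lem_add}
Let $\mathcal F$ and $\mathcal H$ be finite families with exponents less than $\delta_0$, and let $x\in\R\setminus\bigcup\mathcal F$. Then $\delta(\mathcal F\cup(x+\lambda\mathcal H))<\delta_0$ for all small $\lambda>0$.
\end{lemma}

\begin{proof}
Fix $s<\delta_0$ larger than both exponents. Fix a compact interval $U$ centered at $x$ and disjoint from $\bigcup\mathcal F$, and a point $y\in\R$ outside $U\cup\bigcup\mathcal F$. Let $g$ range over the non-trivial elements of $G(\mathcal F)$, and $h$ over those of $G(x+\lambda\mathcal H)$. For small $\lambda$, each $g$ maps $U\cup\{y\}$ into $\R\setminus U$, and each $h$ maps $\R\setminus U$ into $U$. Apply \eqref{derivative} to $\mathcal F$ and to $\mathcal H$, and rescale. We get a constant $K$, independent of $\lambda$, such that
$$\sum_g\sup_{U\cup\{y\}}|g'|^s\le K,\qquad\sum_h\sup_{\R\setminus U}|h'|^s\le K\lambda^{2s}.$$
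Every element $\gamma$ of the combined group is an alternating word in the $g$'s and $h$'s. By the chain rule, $\sum_\gamma|\gamma'(y)|^s$ converges if $K^2\lambda^{2s}<1$. By \eqref{derivative}, the combined exponent is then at most $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sharp}(2)]
We construct finite families $\mathcal F_m$ of intervals in $(\eps_m,1)$ with $\delta(\mathcal F_m)<\delta_0$, starting with $\mathcal F_0=\emptyset$ and $\eps_0=1$. Using Lemma \ref{lem_add} repeatedly, we obtain $\mathcal F_m$ by adding to $\mathcal F_{m-1}$:
\begin{enumerate}
\item[(a)] a family $\mathcal H_m$ of three intervals in $(\eps_{m-1}/2,\eps_{m-1})$ with $\delta(\mathcal H_m)>\delta_0-1/m$;
\item[(b)] for some $N\ge m$, a family of $N$ intervals in $(0,\eps_{m-1}/2)$ whose mutual distances are at least $N^{-1-1/m}$.
\end{enumerate}
For (b), take $N$ large and add tiny intervals around $N$ equally spaced points, one at a time.

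Let $G_m=G(\mathcal F_m)$, and let $K_m$ be the closure of the orbit $G_m0$. Apply Lemma \ref{lem_add} with $x=0$ and a family of two intervals whose group has $0$ as a limit point. This shows that $K_m$ lies in the limit set of a convex cocompact group of exponent less than $\delta_0$. By Theorem \ref{known}(3) there is $\rho_m<1/m$ such that $K_m$ is covered by at most $\rho_m^{-\delta_0}$ intervals of length $\rho_m$. By \eqref{derivative} we can choose $\eps_m>0$ so small that $[0,\eps_m]$ misses $\bigcup\mathcal F_m$ and that $g[0,\eps_m]$ has length at most $\rho_m$ for all $g\in G_m$. This completes the inductive step. Note that $\eps_m<\eps_{m-1}/2$.

Let $G=\bigcup_mG_m$. This is a discrete reflection group. Its orientation-preserving subgroup $\Gamma$ is torsion-free and infinitely generated. Put $V'=\Gamma\backslash\HH^2$, and let $\Lambda$ be the common limit set of $\Gamma$ and $G$. Every interval of the construction meets $\Lambda$, so (b) gives $\beta=1$.

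Every point of $Go$ lies either in $G_mo$ or in the half-disc over $g[0,\eps_m]$ for some $g\in G_m$. Also, the limit set of $G_m$ lies in $K_m$. So $\Lambda$ lies in the $\rho_m$-neighborhood of $K_m$, and is covered by at most $\rho_m^{-\delta_0}$ intervals of length $3\rho_m$. It follows that
\begin{equation}\label{small}
\delta(\Gamma)\le\dim_H\Lambda\le\delta_0,\qquad\dim_H(\Lambda\times\Lambda)\le2\delta_0 .
\end{equation}

Next we show that $\delta^\infty(\Gamma)\ge\delta_0$. Let $P$ be the region outside all the half-discs of the construction. It is the Dirichlet polygon of $G$ at $o$. Let $H_m=G(\mathcal H_m)$, and let $Y_m$ be the convex hull of its limit set. Then $Y_m$ lies in the half-disc over $(\eps_{m-1}/2,\eps_{m-1})$, which meets no half-disc of the construction except those of $\mathcal H_m$. Hence each point of $Y_m$ is $H_m$-equivalent to a point of $P$ with imaginary part at most $\eps_{m-1}$. Therefore $d(Y_m,\Gamma o)\ge\log(1/\eps_{m-1})\to\infty$.

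Given $\eps>0$, take $R$ as in Theorem \ref{thm_count} for $\Gamma$, and take $m$ with $d(Y_m,\Gamma o)>R+\Delta$. Fix $y\in Y_m$. For $h\in H_m\cap\Gamma$ we have $[y,hy]\subset Y_m$, so (H4) gives $m_R(h)\ge|h|-2d(o,y)-2\Delta$. By Theorem \ref{thm_count},
$$\sum_{h\in H_m\cap\Gamma}e^{-(\delta^\infty(\Gamma)+\eps)|h|}<\infty .$$
Thus $\delta_0-1/m<\delta(H_m)\le\delta^\infty(\Gamma)+\eps$. Letting $m\to\infty$ and then $\eps\to0$, and using \eqref{small}, we get $\delta^\infty(\Gamma)=\delta(\Gamma)=\delta_0$.

So $V'$ has the same invariants as $V$. On $V'\times V'$ we have $\kappa=0$, and \eqref{lower_eq} and \eqref{small} give
$$2\delta_0\le\dim_H\mathfrak B_2\le\dim_H(\Lambda\times\Lambda)\le2\delta_0 .$$
By \eqref{reduction}, $\dim_H\mathcal D_2=4+2\delta_0$.
\end{proof}

\end{document}
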